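\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{setting}[thm]{Setting}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{A lattice-theoretic characterization of the isotropic simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

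A \emph{lattice isomorphism} from a Lie algebra $\g$ over a field $\F$ to a Lie algebra $\m$ over a field $\F'$ is an isomorphism between their lattices of subalgebras. Examples are induced by \emph{semilinear isomorphisms}, the isomorphisms of Lie rings that are semilinear with respect to an isomorphism $\F\to\F'$. The lattice isomorphism problem asks which Lie algebras can be recovered from their lattice, up to semilinear isomorphism.

In 1964 Barnes \cite{Bar64} proved that, among the finite dimensional Lie algebras over an algebraically closed field of characteristic $0$, the semisimple ones are determined by their lattices. Goto \cite{Got69} studied the real case. The behaviour of semisimplicity and solvability under lattice isomorphisms over more general fields was investigated by Towers \cite{Tow81} and by Gein and Varea \cite{GV92}, among others. As far as we know, it has remained open whether the classical simple Lie algebras in positive characteristic, and their isotropic forms over arbitrary fields, are determined by their lattices.

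We answer this question in every characteristic different from $2$. A nonzero element $x\in\g$ is \emph{extremal} if $[x,[x,\g]]\subseteq\F x$, and \emph{pure} if equality holds. We call $\g$ \emph{isotropic classical} if it is the quotient of $\mathrm{Lie}(G)$ by its center, where $G$ is an isotropic, simply connected, absolutely almost simple algebraic group over a finite extension of $\F$. The exceptional types are included, apart from $\mathrm{G}_2$ in characteristic $3$, where this quotient is not simple. A Lie algebra is \emph{locally finite} if its finitely generated subalgebras have finite dimension.

\begin{thm}\label{main}
Let $\g$ be a simple Lie algebra of dimension greater than $3$ over a field $\F$ of characteristic $\neq2$. Suppose that
\begin{enumerate}[\rm(a)]
\item $\g$ is generated by pure extremal elements, or
\item $\g$ is isotropic classical.
\end{enumerate}
If $\phi$ is a lattice isomorphism from $\g$ to a locally finite Lie algebra $\m$ over any field, then there is a semilinear isomorphism $\g\to\m$.

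In case {\rm(a)}, exactly one such isomorphism agrees with $\phi$ on all subalgebras generated by extremal elements.
\end{thm}

So the lattice determines the field as well as the algebra. In case (a) the dimension of $\g$ may be infinite. Case (b) has the following consequence.

\begin{cor}\label{maincor}
The following simple Lie algebras, if of dimension greater than $3$, are determined up to semilinear isomorphism by their subalgebra lattices, among all finite dimensional Lie algebras over all fields:
\begin{enumerate}[\rm(a)]
\item the classical ones over algebraically closed or finite fields of odd characteristic;
\item the finite dimensional ones over fields of characteristic $0$ that contain a nonzero ad-nilpotent element.
\end{enumerate}
\end{cor}

The theorem fails for $\fsl_2$ and for some anisotropic algebras. Also, even over $\mathbb C$, the map $\phi$ need not be induced by a semilinear isomorphism on all subalgebras. We do not treat characteristic $2$, nor the modular algebras of Cartan type.

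Our strategy is the one by which Cuypers and Fleischmann \cite{CF18} recover a Lie algebra from its extremal geometry. They obtain the vector space from the fact that, in their setting, a polarized embedding with trivial radical is a quotient of every other polarized embedding (see also \cite{Blo11}). They then compare two Lie products on pairs of extremal elements. Their theorem itself does not apply here: $\m$ is not known to contain extremal elements, and $\g$ may have an extremal geometry without lines, or no extremal elements at all. We therefore use minimal inner ideals as points, as in \cite{CM21}, and the maps $\ad_x^2$ in place of the extremal form.

\bigskip

Section \ref{sec:lattices} determines the lattice images of some small Lie algebras. In Section \ref{sec:roots} we introduce root families, which let us treat both cases of Theorem \ref{main} together. In Section \ref{sec:embedding} we embed a root family of $\g$ into $\m$ and show that this embedding covers the natural one. The Lie products are compared in Section \ref{sec:product}, and Section \ref{sec:conclusions} collects the results. Section \ref{sec:examples} constructs root families in isotropic classical algebras and gives the counterexamples mentioned above.

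\section{Subalgebra lattices and projective geometries}\label{sec:lattices}

In this section $\phi$ is a lattice isomorphism between locally finite Lie algebras over $\F$ and $\F'$. \emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$, and $\langle\,\cdot\,\rangle$ denotes the generated subalgebra. The points are the atoms of the lattice, so $\phi$ maps points bijectively to points. It preserves intersections and generation, and hence finite dimensionality.

By the fundamental theorem of projective geometry, a bijection between the point sets of two vector spaces of dimension at least $3$ which maps lines onto lines is induced by a semilinear bijection. In dimension at least $2$, two semilinear bijections inducing the same map on points are proportional and have the same field isomorphism. If both are isomorphisms of nonabelian Lie algebras, they are therefore equal. We refer to this last fact as \emph{uniqueness}.

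A lattice isomorphism need not preserve dimensions. The first lemma deals with this difficulty.

\begin{lem}\label{dim}
Let $\fa$ be a $3$-dimensional Lie algebra with two distinct $1$-dimensional ideals $P$ and $Q$. Then $\phi(\fa)$ has dimension $3$. In particular, the $2$-dimensional subalgebras of $\fa$ have $2$-dimensional images.
\end{lem}

\begin{proof}
Put $\fa'=\phi(\fa)$ and $n=\dim\fa'$. All lines on $P$ or on $Q$ are subalgebras. Among those different from $P+Q$, choose $\ell$ with $k=\dim\phi(\ell)$ maximal. We may assume $Q\subseteq\ell$. Write $\phi(P)=\F'p$. Every line on $P$ meets $\ell$, so $\fa'$ is the union of the subalgebras $\langle p,r\rangle$, where $\F'r$ runs over the points of $\phi(\ell)$. With the possible exception of $\phi(P+Q)$, these have dimension at most $k$.

We claim that $n<2k$. Suppose $\F'$ is finite of order $s$. All lines of $\fa$ have equally many points, so all the $\langle p,r\rangle$ have dimension $k$. There are fewer than $s^k$ of them, whence $s^n<s^{2k}$. Suppose next that $\F'$ is infinite, and extend scalars to its algebraic closure. Consider the pairs $(R,a)$, where $R$ is a point of $\phi(\ell)$ with $\dim\langle p,R\rangle\leq k$ and $a\in\langle p,R\rangle$. They form a constructible set of dimension at most $(k-1)+k$. Its second projection contains all $\F'$-rational vectors outside the proper subspace $\phi(P+Q)$, and so is Zariski dense. Again $n<2k$.

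Hence the linear map $\phi(\ell)\to\fa'/\phi(\ell)$ induced by $\ad_p$ kills some $r\neq0$. Then $[p,r]\in\phi(\ell)\cap\langle p,r\rangle=\F'r$, say $[p,r]=cr$.

The images of the lines on $P$ give a partition of $\fa'/\F'p$ into proper subspaces invariant under $D=\ad_p-c$. One of them, say $U$, contains a vector $v\neq0$ with $Dv=0$. If $w\notin U$, then $w$ and $v+w$ lie in different members of the partition, and both members contain $Dw=D(v+w)$. So $Dw=0$, and it follows that $D=0$. (This is the usual argument for the kernel of a spread.)

Thus every $\langle p,r\rangle$ is $2$-dimensional, and $\fa'=\F'p+\phi(\ell_1)$ for each line $\ell_1\neq P+Q$ on $Q$. Two such lines give two hyperplanes of $\fa'$ meeting in the point $\phi(Q)$. So $n=3$.
\end{proof}

A Lie algebra is \emph{quasi-abelian} with form $\alpha$ if $\alpha$ is a linear form such that $[a,b]=\alpha(a)b-\alpha(b)a$ for all $a,b$. All its subspaces are then subalgebras. Under restrictions on the field, the next lemma belongs to the theory of modular subalgebra lattices; compare \cite{AS80}.

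\begin{lem}\label{quasi}
If $\fa$ is quasi-abelian of dimension at least $3$, then $\phi(\fa)$ is quasi-abelian, and $\phi$ is induced on $\fa$ by a semilinear bijection.
\end{lem}

\begin{proof}
Every point in $\ker\alpha$ is an ideal, so Lemma \ref{dim} applies to all $3$-dimensional subspaces. Hence $\phi$ maps lines onto lines and is induced by a semilinear bijection. In particular, all lines of $\phi(\fa)$ are subalgebras. So each $\ad_a$ acts on $\phi(\fa)/\F'a$ as a scalar $\alpha'(a)$, and $[a,b]=\alpha'(a)b-\alpha'(b)a$. Taking $b$ outside the span of two given vectors shows that $\alpha'$ is linear.
\end{proof}

\begin{lem}\label{tangent}
Suppose $\F$ has characteristic $\neq2$. Let $\ft$ be a Lie algebra of dimension at least $4$ with product
\begin{equation}\label{eq:tangent}
[a,b]=\alpha(a)b-\alpha(b)a+\Omega(a,b)x,\qquad \alpha(a)=\Omega(a,x),
\end{equation}
where $\Omega$ is a nondegenerate alternating form and $0\neq x\in\ft$. Then $\phi$ is induced on $\ft$ by a semilinear isomorphism of Lie algebras.
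\end{lem}

\begin{proof}
The subalgebras of $\ft$ are the subspaces that contain $x$ or are totally isotropic. Each $2$-dimensional one lies in some $\F x+\ell$, where $\ell$ is a totally isotropic line missing $x$. Both $\F x$ and a point of $\ell\cap x^\perp$ are ideals of $\F x+\ell$, so Lemma \ref{dim} applies. Moreover, each subalgebra of dimension at least $3$ contains one of dimension $2$. Hence $\phi$ matches the $2$-dimensional subalgebras of $\ft$ with those of $\ft'=\phi(\ft)$.

Write $\phi(\F x)=\F'X$. All lines on $X$ are subalgebras, so $\ad_X$ acts on $\ft'/\F'X$ as a scalar $c$. Suppose $c\neq0$. Then $\ft'=\F'X\oplus W$, where $W$ is the $c$-eigenspace of $\ad_X$. As $\ad_X$ acts on $[W,W]$ as $2c$, we have $[W,W]\subseteq\F'X$. So all subspaces containing $X$ are subalgebras, and the projective spaces of $\ft/\F x$ and $\ft'/\F'X$ are isomorphic. Therefore $\F'\cong\F$, so $2c\neq0$ and $[W,W]=0$. But now all lines of $\ft'$ are subalgebras, which is false in $\ft$.

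So $\F'X$ is an ideal. By Lemma \ref{quasi}, applied to $\ft/\F x$, the product of $\ft'$ is
\[ [a,b]=\alpha'(a)b-\alpha'(b)a+\Omega'(a,b)X, \]
where $\alpha'$ is linear, $\alpha'(X)=0$ and $\Omega'$ is alternating.

We claim that $\phi$ preserves perpendicularity of points in both directions. Two points spanning a line which misses $x$ are perpendicular exactly when this line is a subalgebra. Given a point $A\neq\F x$, choose a point $B\perp A$ off the line $A+\F x$, and a third point $C$ on $B+\F x$. Then $A\perp\F x$ if and only if $A\perp C$. Finally, two distinct points of $A+\F x$ are perpendicular if and only if $A\perp\F x$. The same criteria hold in $\ft'$, which proves the claim.

It follows that $\Omega'$ is nondegenerate. In both spaces the line through two points $A,B$ is $\{A,B\}^{\perp\perp}$. So $\phi$ is induced by a semilinear bijection $\theta$.

Pull back the product of $\ft'$ along $\theta$. Nondegenerate forms with the same perpendicularity relation are proportional, so we obtain
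\[ [a,b]_1=\beta(a)b-\beta(b)a+\kappa\,\Omega(a,b)x \]
with $\kappa\neq0$ and $\beta(x)=0$. With $\delta=\beta-\kappa\alpha$, the Jacobi identity for this product reads
\[ \delta(a)\Omega(b,c)+\delta(b)\Omega(c,a)+\delta(c)\Omega(a,b)=0. \]
Choosing $b,c\in a^\perp$ with $\Omega(b,c)\neq0$ gives $\delta(a)=0$. Thus $[\cdot,\cdot]_1=\kappa[\cdot,\cdot]$, and a scalar multiple of $\theta$ is an isomorphism.
\end{proof}

In characteristic $\neq2$, the $2$-dimensional subalgebras of $\fsl_2(\F)$ are its \emph{Borel subalgebras}, the tangents to the conic of nilpotent points. There are at least four of them. Each has one nilpotent point, which lies on no other Borel subalgebra, and each of its remaining points lies on exactly one other.

\begin{lem}\label{sltwo}
Let $\F$ and $\F'$ have characteristic $\neq2$, and suppose the Borel subalgebras of $\fs=\fsl_2(\F)$ have $2$-dimensional images. Then $\phi(\fs)\cong\fsl_2(\F')$, and $\phi$ maps nilpotent points to nilpotent points.

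If $\phi$ is induced on one Borel subalgebra $\fb$ by a semilinear isomorphism, then this extends to a semilinear isomorphism $\Theta:\fs\to\phi(\fs)$ which induces $\phi$ on every Borel subalgebra.
\end{lem}

\begin{proof}
The images of three Borel subalgebras form a triangle. Its vertices span a $3$-dimensional subalgebra, which must be $\phi(\fs)$. This algebra has no $1$-dimensional ideal, since no three of its $2$-dimensional subalgebras share a point. Suppose $W$ is a $2$-dimensional ideal. Then $[W,W]=0$, as otherwise $[W,W]$ is a $1$-dimensional ideal. But then $W$ meets any other $2$-dimensional subalgebra in a $1$-dimensional ideal. So $\phi(\fs)$ is simple. Having a $2$-dimensional subalgebra, it is split. The nilpotent points are those on exactly one Borel subalgebra, so they correspond.

Elements $H$ and $X\neq0$ of $\fsl_2(\F')$ with $[H,X]=2X$ belong to a standard basis. This gives the extension $\Theta$. A Borel subalgebra other than $\fb$ is determined by its intersection with $\fb$, so it has the same image under $\Theta$ and $\phi$. The two maps then agree on the intersections of any two Borel subalgebras, and hence on the one remaining point of each.
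\end{proof}

\section{Root families and extremal elements}\label{sec:roots}

From now on $\F$ has characteristic $\neq2$.

\begin{defi}
Two nonzero abelian subalgebras $I,J$ of a Lie algebra are \emph{opposite} if there are an element $h$ and a bijection $x\mapsto x^{-1}$ from $I\setminus\{0\}$ to $J\setminus\{0\}$ such that
\[ [x,x^{-1}]=h,\qquad [h,x]=2x,\qquad [h,x^{-1}]=-2x^{-1}. \]
The inverse bijection is also written $y\mapsto y^{-1}$.
\end{defi}

The relation is symmetric, with $-h$ in place of $h$. We note that
\begin{equation}\label{eq:cancel}
[v,y]\neq0\quad\text{for all nonzero }v\in I\text{ and }y\in J.
\end{equation}
Otherwise $v$ would commute with $y$ and $y^{-1}$, and so with $h$. The following is a Lie version of Hua's identity \cite{Hua49}.

\begin{lem}\label{hua}
Let $I,J$ be opposite, with $\ad_a^2J\subseteq I$ for all $a\in I$. For nonzero $a,b\in I$ we have
\[ \ad_a^2(b^{-1})=\begin{cases}2a&\text{if }a+b=0,\\ 2a-2\big(a^{-1}-(a+b)^{-1}\big)^{-1}&\text{otherwise.}\end{cases} \]
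\end{lem}

\begin{proof}
If $a+b=0$, then $[a,b^{-1}]=-h$ and we are done. Otherwise put $c=a+b$, $y=a^{-1}-c^{-1}$, $D=[b,c^{-1}]$ and $w=\ad_a^2(b^{-1})$. Since $I$ and $J$ are abelian,
\[ [a,c^{-1}]=h-D,\quad [a,y]=D,\quad [D,b^{-1}]=-2c^{-1},\quad [D,a]=[h-D,b]. \]
As $[h,D]=0$, this gives $[[D,a],b^{-1}]=-[b,[h-D,b^{-1}]]=2(h-D)$. Hence
\[ [w,y]=[[D,a],b^{-1}]+2[a,[D,b^{-1}]]=-2(h-D)=[2a-2y^{-1},y]. \]
Now apply \eqref{eq:cancel}.
\end{proof}

\begin{defi}
A \emph{root family} of $\g$ is a set $\E$ of abelian subalgebras, all of the same finite dimension $d\geq1$, which spans $\g$ and satisfies the following.
\begin{enumerate}[(R1)]
\item For $x\in I\in\E$ we have $\ad_x^2\g\subseteq I$, and $\exp(x)=1+\ad_x+\frac12\ad_x^2$ is an automorphism of $\g$ permuting $\E$.
\item If $I,J\in\E$ are not opposite, then $\ad_x^2J=0$ for all $x\in I$.
\item For any $I,J\in\E$, some member of $\E$ is opposite to both.
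\end{enumerate}
The elements of the members of $\E$ are called \emph{root elements}.
\end{defi}

\begin{lem}\label{basic}
Let $I,J$ be opposite members of a root family, with element $h$, and let $0\neq x\in I$.
\begin{enumerate}[\rm(a)]
\item $I=\{v\in\g\mid [h,v]=2v,\ [x,v]=0\}$, and $\ad_x^2:J\to I$ is bijective.
\item If $J'\in\E$ is also opposite to $I$, with element $h'$, then $h'=h+z+u$, where $z\in I$, $[h,u]=u$ and $[u,I]=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y=x^{-1}\in J$. If $[h,v]=2v$ and $[x,v]=0$, then $[x,[y,v]]=2v$ and $\ad_x^2\ad_y^2v=4v$. Together with (R1) and $\dim I=\dim J$, this proves (a).

Let $y'$ be the inverse of $x$ in $J'$. Then $z=\frac12\ad_x^2[y,y']=[h,h']-(h'-h)$ lies in $I$. So $u=h'-h-z$ satisfies $[h,u]=u$. It commutes with $I$, because $h$ and $h'$ act on $I$ in the same way.
\end{proof}

By (a), the element $x^{-1}$ is the only $y\in J$ with $\ad_x^2y=-2x$. So $h$ is determined by $I$ and $J$, and we write $h=h_{I,J}$. Also $I=\ad_x^2\g$, so distinct members of $\E$ meet trivially. For $x\in I$ we have
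\begin{equation}\label{eq:move}
h_{I,\exp(x)J}=\exp(x)h_{I,J}=h_{I,J}-2x.
\end{equation}

We need the following known facts. Parts (a)--(c) are collected in \cite[Section 3]{CF18}, and (d) rests on the theorem of Zelmanov and Kostrikin on sandwich algebras.

\begin{prop}[\cite{CSUW01,CI06}]\label{known}
Let $\g$ be generated by extremal elements.
\begin{enumerate}[\rm(a)]
\item The extremal elements span $\g$. There is a symmetric associative bilinear form $g$ with $\ad_x^2v=2g(x,v)x$ for all extremal $x$ and all $v\in\g$.
\item For extremal $x$ the map $\exp(x)$ is an automorphism, and
\[ [[x,v],[x,w]]=g(x,[v,w])x+g(x,w)[x,v]-g(x,v)[x,w]. \]
\item If $x,y$ are extremal, $g(x,y)=0$ and $z=[x,y]\neq0$, then $\F x+\F z$ and $\F y+\F z$ are abelian lines whose nonzero elements are all extremal.
\item $\g$ is locally finite.
\end{enumerate}
\end{prop}

A pair of extremal elements as in (c), or the pair of points they span, is called \emph{special}.

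\begin{prop}\label{extremal}
Let $\g$ be simple, of dimension greater than $3$, and generated by pure extremal elements.
\begin{enumerate}[\rm(a)]
\item The extremal points form a root family.
\item For extremal $x$, the space $\ft_x=[x,\g]$ is a subalgebra as in Lemma \ref{tangent}.
\item If $x,y$ is a special pair and $z=[x,y]$, then $x$ and $y$ lie in the span of $z$ and the elements $h_{\F z,J}$. In particular they lie in $\ft_z$.
\end{enumerate}
\end{prop}

\begin{proof}
The form $g$ is nonzero, so it is nondegenerate by simplicity. Two extremal points $\F x,\F y$ are opposite exactly when $g(x,y)\neq0$, and then $g(x,x^{-1})=-1$. This gives (R1) and (R2).

We show that the opposition graph is connected. The spans of its components are mutually orthogonal, so $\g$ is their direct sum. Let $V$ be one of them, and let $x\in V$ and $v$ be extremal. If $g(v,x)\neq0$, then $x$, $v$ and $\exp(v)x$ lie in $V$, and so does $[v,x]$. If $g(v,x)=0$, then the elements $x\pm[v,x]$ are extremal and have sum $2x$. As the sum is direct, both lie in $V$. So $V$ is an ideal, and $V=\g$.

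For (R3) it now suffices to shorten a walk $\F x_1,\F a,\F b,\F x_2$ to one of length $2$. We may assume $g(x_1,b)=g(x_2,a)=0$. Put $z=[x_1,b]$ and $b_t=\exp(ta)b$. Choose $t\neq0$ such that $g(x_2,b_t)=g(x_2,b)+t\,g(x_2,[a,b])$ is nonzero. We have
\[ g(x_1,b_t)=-t\,g(z,a)+t^2g(a,b)g(x_1,a). \]
If $g(z,a)=0$, then $\F b_t$ is opposite to $\F x_1$ and $\F x_2$. Otherwise $x_1,b$ is special, and $z_t=\exp(ta)z$ satisfies $g(x_1,z_t)=t^2g(a,z)g(x_1,a)\neq0$. The line $\F b_t+\F z_t$ consists of extremal points, and each form $g(x_i,\cdot)$ vanishes on only one of them. Any other point of this line will do. This proves (a).

For $a=[x,v]$ and $b=[x,w]$ put
\[ \Omega(a,b)=g(x,[v,w])=g(a,w),\qquad \alpha(a)=-g(x,v). \]
Then $\Omega$ is a well defined nondegenerate alternating form on $\ft_x$, and $\alpha$ is well defined because $[a,x]=2\alpha(a)x$. Also $x\in\ft_x$ and $\alpha(x)=0$. Proposition \ref{known}(b) gives the product formula in \eqref{eq:tangent}, and taking $b=x$ there gives $\alpha(a)=\Omega(a,x)$.

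Suppose $\dim\ft_x=2$, and take an extremal $y$ with $g(x,y)=-1$. Since $\exp(x)y=-\exp(y)x$, the points $\F x$ and $\F y$ are conjugate, so $\dim\ft_y=2$. Then $\ft_x$ and $\ft_y$ lie in $\langle x,y\rangle$, which is therefore a $3$-dimensional ideal. This contradiction proves (b).

For (c), let $v\in\{x,y\}$. Expanding $\ad_{v+z}^2w$ gives $[v,[z,w]]=g(v,w)z+g(z,w)v$. Take $w$ extremal with $g(z,w)=-1$, and put $h=[z,w]$. Then $\exp(v)h=h-v+g(v,w)z$. As $\exp(v)$ fixes $z$, both $h$ and $\exp(v)h$ have the form $h_{\F z,J}$.
\end{proof}

\section{The embedding}\label{sec:embedding}

This section and the next use the following assumptions.

\begin{setting}\label{setting}
The Lie algebra $\g$ is simple, locally finite and of dimension greater than $3$ over a field $\F$ of characteristic $\neq2$. It has a root family $\E$ with members of dimension $d$. If $d=1$, then $\g$ is generated by pure extremal elements, and we take $\E$ to consist of all extremal points. Finally, $\phi$ is a lattice isomorphism from $\g$ to a locally finite Lie algebra $\m$ over $\F'$.
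\end{setting}

We speak of special pairs only when $d=1$. For opposite $I,J\in\E$ put $\fb_{I,J}=\F h_{I,J}+I$. If $d=1$ and $x$ is extremal, then $\phi$ is induced on $\ft_x$ by a semilinear isomorphism $\tau_x$, by Lemma \ref{tangent} and Proposition \ref{extremal}(b).

\begin{lem}\label{local}
On $\fb_{I,J}$ the map $\phi$ is induced by a unique semilinear isomorphism $\psi_{I,J}$. Moreover, Lemma \ref{sltwo} applies to $\langle x,x^{-1}\rangle$ for all nonzero $x\in I$.
\end{lem}

\begin{proof}
Put $h=h_{I,J}$. On $\fb_{I,J}$ the map $\phi$ is induced by a semilinear bijection $\theta$. For $I=\F x$ we restrict $\tau_x$, and for $d\geq2$ we use Lemma \ref{quasi}. In particular $\F'\cong\F$. The Borel subalgebras of $\langle x,x^{-1}\rangle$ are $\F h+\F x$ and $\exp(tx)(\F h+\F x^{-1})$, for $t\in\F$. Each lies in some $\fb_{I',J'}$, so Lemma \ref{sltwo} applies.

For $d=1$ the map $\theta$ is already an isomorphism. For $d\geq2$ its image is quasi-abelian, say with form $\alpha'$. By Lemma \ref{sltwo}, $[\theta h,\theta x]$ is a nonzero multiple of $\theta x$ for all nonzero $x\in I$. So $\alpha'(\theta I)=0$ and $\alpha'(\theta h)\neq0$. We rescale $\theta$ to achieve $\alpha'(\theta h)=2$.
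\end{proof}

\begin{lem}\label{independent}
The restriction of $\psi_{I,J}$ to $I$ does not depend on $J$.
\end{lem}

\begin{proof}
Let $J'$ also be opposite to $I$, and put $h'=h_{I,J'}$. By Lemma \ref{basic}(b), we have $h'=h+u$ with $h\in h_{I,J}+I$, $[h,u]=u$ and $[u,I]=0$. If $u=0$, then $\fb_{I,J}=\fb_{I,J'}$ and we are done by uniqueness.

Let $u\neq0$ and $0\neq x\in I$. Lemma \ref{dim} applies to $\fa=\F h+\F u+\F x$. So $\phi(\fa)$ has a basis $H,U,X$, where $H=\psi_{I,J}(h)$, $X=\psi_{I,J}(x)$ and $\F'U=\phi(\F u)$. We scale $U$ so that $H'=\psi_{I,J'}(h')$ equals $\lambda H+U$ for some $\lambda\in\F'$. The point $\F(h'+x)$ is the intersection of the subalgebras $\F(h+x)+\F u$ and $\F h'+\F x$. Its image is therefore spanned by $H'+\lambda X$, and so $\psi_{I,J'}(x)=\lambda X$.

It remains to prove $\lambda=1$. From $[H',X]=2X$ we get $[U,X]=cX$ with $c=2(1-\lambda)$. Write $[H,U]=aH+bU$. Since $H+X$ and $U$ span a subalgebra, $a=-c$. Since $[[H,U],X]=0$, also $2a+bc=0$. If $c\neq0$, then $b=2$, and $\phi(\fa)$ is quasi-abelian with a form taking the values $2,c,0$ on $H,U,X$. Then no two points generate $\phi(\fa)$, whereas $h$ and $u+x$ generate $\fa$. So $c=0$.
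\end{proof}

We can now define a map $\psi$ on all root elements, by $\psi x=\psi_{I,J}(x)$ for $x\in I$. It satisfies $\F'\psi x=\phi(\F x)$ and $\psi I=\phi(I)$.

\begin{lem}\label{inverse}
All maps $\psi_{I,J}$ have the same field isomorphism $\sigma$. If $I,J\in\E$ are opposite, then $\psi I$ and $\psi J$ are opposite with element $\psi_{I,J}(h_{I,J})$, and $(\psi x)^{-1}=\psi(x^{-1})$.
\end{lem}

\begin{proof}
Let $0\neq x\in I$ and $h=h_{I,J}$. By Lemma \ref{sltwo}, the restriction of $\psi_{I,J}$ to $\F h+\F x$ extends to an isomorphism $\Theta$ on $\langle x,x^{-1}\rangle$ which induces $\phi$ on $\F h+\F x^{-1}$. By uniqueness, $\Theta$ agrees there with $\psi_{J,I}$. So $\psi_{I,J}$ and $\psi_{J,I}$ have the same field isomorphism, and $\psi x$, $\psi_{I,J}(h)$, $\psi(x^{-1})$ satisfy the same relations as $x$, $h$, $x^{-1}$. By Lemma \ref{independent} and (R3), the field isomorphism is the same for all pairs.
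\end{proof}

\begin{lem}\label{opposite}
Let $I,J\in\E$ be opposite, $x\in I$ and $y\in J$. Then
\begin{enumerate}[\rm(a)]
\item $\ad_{\psi x}^2\psi y=\psi(\ad_x^2y)$;
\item $\psi(\exp(x)y)=\psi y+[\psi x,\psi y]+\frac12\psi(\ad_x^2y)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $x,y\neq0$. Put $h=h_{I,J}$ and $H=\psi_{I,J}(h)$. We first show that, for every nonzero $b\in I$,
\begin{equation}\label{eq:inner}
\psi I=\{w\in\m\mid [H,w]=2w,\ [\psi b,w]=0\}.
\end{equation}
Let $w$ belong to the right hand side, with $w\notin\F'\psi b$. Then $H$, $\psi b$ and $w$ span a $3$-dimensional quasi-abelian algebra. By Lemma \ref{quasi}, applied to $\phi^{-1}$, its preimage is quasi-abelian. This preimage contains $h$ and $b$, so its form $\alpha$ has $\alpha(h)=2$ and $\alpha(b)=0$. Lemma \ref{basic}(a) gives $\ker\alpha\subseteq I$. So $w\in\F'H+\psi I$, and hence $w\in\psi I$.

Put $X=\psi x$, $Y=\psi y$ and $B=\psi(y^{-1})$. The element $\ad_X^2Y$ lies in the $2$-eigenspace of $\ad_H$, and $[B,\ad_X^2Y]=\ad_X^2H=0$. By \eqref{eq:inner} it lies in $\psi I$. So Lemma \ref{hua} applies to $\psi I,\psi J$ as well as to $I,J$. Since $\psi$ is additive on $I$ and on $J$ and preserves inverses, (a) follows.

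For (b), put $J'=\exp(x)J$, $Y_0=\psi(x^{-1})$ and $e=1+\ad_X+\frac12\ad_X^2$. By \eqref{eq:move} we have $\fb_{I,J'}=\fb_{I,J}$. So $\psi I$ and $\psi J'$ are opposite with element $H'=H-2X=eH$. With $\Theta$ as in the previous proof, $eY_0=\Theta(\exp(x)x^{-1})$ is a nonzero element of $\psi J'$, because $\Theta$ agrees with $\phi$ on nilpotent points.

We have $[Y_0,Y]=0$, $[H,Y]=-2Y$ and $\ad_X^3Y=0$. So there is a homomorphism of $\langle X,Y_0\rangle$-modules from $\langle X,Y_0\rangle$ to $\m$ sending $Y_0$ to $Y$. It sends $eY_0$ to $eY$, whence $[eY_0,eY]=0$ and $[H',eY]=-2eY$. By \eqref{eq:inner} for the pair $(J',I)$, we find $eY\in\psi J'$.

Finally, $[B,eY]=e[B,Y]=H'$. Also $[B,\psi(\exp(x)y)]=H'$, since $\exp(x)y$ is the inverse of $y^{-1}$ in $J'$. By \eqref{eq:cancel}, we get $eY=\psi(\exp(x)y)$.
\end{proof}

The next lemma reduces most other pairs to opposite ones.

\begin{lem}\label{reduce}
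Let $I_0,J\in\E$ be a pair which is not special, and let $y\in J$. There are elements $y_1,\dots,y_r$, each lying in a member of $\E$ opposite to $I_0$, such that
\[ y=\sum_i y_i\qquad\text{and}\qquad \psi y=\sum_i\psi y_i. \]
\end{lem}

\begin{proof}
We may assume that $y\neq0$ and that $J$ is not opposite to $I_0$. Choose $I\in\E$ opposite to both, and fix $0\neq x_0\in I_0$. For $x\in I$ put $q(x)=\ad_{x_0}^2\exp(x)y$. Call $x$ \emph{good} if $q(x)\neq0$. In that case $\exp(x)J$ is opposite to $I_0$, by (R2). We claim that $0$ is an affine combination of good elements.

If $d=1$, then $[I_0,J]=0$, and so $\ad_{x_0}^2[x,y]=[\ad_{x_0}^2x,y]=0$. Hence $q(x)=\frac12\ad_{x_0}^2\ad_x^2y$, and all nonzero $x$ are good by Lemma \ref{basic}(a). In particular $x$ and $-x$ are good.

Let $d\geq2$. If the claim fails, then the good elements lie in an affine hyperplane of $I$. A parallel hyperplane contains an affine line $x_1+\F x_2$, on which $q$ vanishes. But $q(x_1+tx_2)$ is a quadratic polynomial in $t$ with leading coefficient $\frac12\ad_{x_0}^2\ad_{x_2}^2y\neq0$, and $|\F|\geq3$. This proves the claim.

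Take good elements $x_i$ and scalars $\lambda_i$ with $\sum\lambda_i=1$ and $\sum\lambda_ix_i=0$. Then
\[ y=\sum\lambda_i\exp(x_i)y+z,\qquad\text{where }z=-\tfrac12\sum\lambda_i\ad_{x_i}^2y\in I. \]
By Lemma \ref{opposite}(b), this equation remains true when $\psi$ is applied to each term.
\end{proof}

Let $\m_0$ be the subspace of $\m$ spanned by all $\psi I$ with $I\in\E$. We now show that the embedding $\psi$ is polarized, in the sense of \eqref{eq:polar}, and so covers the natural embedding in $\g$.

\begin{thm}\label{cover}
For all root elements $x,y$ we have
\begin{equation}\label{eq:polar}
\ad_{\psi x}^2\psi y=\psi(\ad_x^2y).
\end{equation}
There is a $\sigma^{-1}$-semilinear surjection $\pi:\m_0\to\g$ with $\pi\psi y=y$ for all root elements $y$.
\end{thm}

\begin{proof}
For pairs that are not special, \eqref{eq:polar} follows from Lemmas \ref{opposite}(a) and \ref{reduce}. Let $x,y$ be special and $z=[x,y]$. Then $x,y\in\ft_z$ by Proposition \ref{extremal}(c), and $\psi x,\psi y$ are multiples of $\tau_zx,\tau_zy$. So both sides of \eqref{eq:polar} vanish.

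Consider the radical $R=\bigcap_x\ker\ad_x^2$ in $\g$, where $x$ runs over the root elements. For every root element $v$ it is invariant under $\exp(\pm v)$, and so under $\ad_v=\frac12(\exp(v)-\exp(-v))$. Hence $R$ is an ideal. It is proper by Lemma \ref{basic}(a), so $R=0$.

Suppose $\sum\psi y_i=0$ for root elements $y_i$. For each root element $x$, equation \eqref{eq:polar} gives
\[ \psi\Big(\ad_x^2\sum y_i\Big)=\ad_{\psi x}^2\sum\psi y_i=0. \]
So $\sum y_i\in R=0$. Thus $\pi(\sum\psi y_i)=\sum y_i$ is well defined and has the stated properties.
\end{proof}

\section{Uniqueness of the Lie product}\label{sec:product}

We keep Setting \ref{setting} and the maps $\psi$ and $\pi$.

\begin{lem}\label{product}
For all root elements $x,y$ we have $[\psi x,\psi y]\in\m_0$ and $\pi[\psi x,\psi y]=[x,y]$.
\end{lem}

\begin{proof}
For opposite pairs this follows from Lemma \ref{opposite}(b). By Lemma \ref{reduce}, it then holds for all pairs that are not special.

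Let $x,y$ be special and $z=[x,y]$. For $J$ opposite to $\F z$, the map $\tau_z$ restricts to $\psi_{\F z,J}$. So $\tau_zz=\psi z$ and $\tau_zh_{\F z,J}=[\psi z,\psi(z^{-1})]$. By the opposite case, these elements lie in $\m_0$, and $\pi\tau_z$ fixes $z$ and all $h_{\F z,J}$. By Proposition \ref{extremal}(c), it also fixes $x$ and $y$. Now $\tau_zx$ and $\psi x$ span the same point and have the same nonzero image under $\pi$, so they are equal. Likewise $\tau_zy=\psi y$. Hence $[\psi x,\psi y]=\tau_zz=\psi z$.
\end{proof}

\begin{thm}\label{iso}
We have $\m_0=\m$, and $\pi:\m\to\g$ is a semilinear isomorphism.
\end{thm}

\begin{proof}
By Lemma \ref{product}, $\m_0$ is a subalgebra and $\pi$ is a homomorphism. The members of $\E$ generate $\g$, so their images under $\phi$ generate $\m$. Thus $\m_0=\m$.

Any element of $\m$ lies in $\phi(\fa)$ for some subalgebra $\fa$ generated by finitely many members of $\E$. This $\fa$ has finite dimension, and $\pi$ maps $\phi(\fa)$ onto $\fa$. Let $N=\phi(\fa)\cap\ker\pi$. The subalgebra lattices of $\phi(\fa)/N$ and of $\phi(\fa)$ are both isomorphic to that of $\fa$, so they have the same finite length. This forces $N=0$.
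\end{proof}

\section{Conclusions}\label{sec:conclusions}

\begin{thm}\label{general}
In Setting \ref{setting}, there is exactly one semilinear isomorphism $\g\to\m$ that agrees with $\phi$ on all subalgebras generated by root elements.
\end{thm}

\begin{proof}
The inverse of the map $\pi$ of Theorem \ref{iso} extends $\psi$. So it agrees with $\phi$ on the points spanned by root elements, and on the subalgebras they generate.

Two such isomorphisms differ by a semilinear automorphism of $\g$ that stabilizes every member of $\E$. It fixes all elements $h_{I,J}$, and hence all root elements by \eqref{eq:move}. So it is the identity.
\end{proof}

Theorem \ref{main} follows. In case (a), Setting \ref{setting} holds by Propositions \ref{known}(d) and \ref{extremal}. In case (b), it holds by Proposition \ref{isotropic} below; if $d=1$ there, we are back in case (a).

For Corollary \ref{maincor}, recall that almost simple groups over algebraically closed or finite fields are isotropic. In characteristic $0$, a finite dimensional simple Lie algebra is $\mathrm{Lie}(G)$ for a simply connected, absolutely almost simple group $G$ over its centroid. It contains a nonzero ad-nilpotent element exactly when $G$ is isotropic \cite{BT65}.

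\begin{cor}
Let $\g=\bigoplus\g_i$, where each $\g_i$ is an $\F$-algebra as in Theorem \ref{main}. Every locally finite Lie algebra that is lattice isomorphic to $\g$ is semilinearly isomorphic to $\g$.
\end{cor}

\begin{proof}
We have semilinear isomorphisms $\g_i\to\phi(\g_i)$, with field isomorphisms $\sigma_i$. Each nonzero root element $x$ of $\g_i$ lies in an abelian subalgebra $\fa_i$ of dimension at least $2$ on which $\phi$ is induced by a $\sigma_i$-semilinear isomorphism. For $d\geq2$ take the member of the root family containing $x$, and for $d=1$ take a totally isotropic line on $x$ in $\ft_x$.

For $i\neq j$, Lemma \ref{quasi} applies to $\fa_i\oplus\fa_j$, so $\sigma_i=\sigma_j$. The form of the quasi-abelian algebra $\phi(\fa_i\oplus\fa_j)$ vanishes on the abelian subalgebras $\phi(\fa_i)$ and $\phi(\fa_j)$, so it is zero. Hence $[\phi(\g_i),\phi(\g_j)]=0$. The sum of our isomorphisms is thus a surjective homomorphism. Its kernel contains no $\g_i$, so it is trivial.
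\end{proof}

\section{Root families in classical Lie algebras}\label{sec:examples}

\begin{prop}\label{isotropic}
An isotropic classical Lie algebra $\g$ in characteristic $\neq2$ has a root family.
\end{prop}

\begin{proof}
Let $G$ be the group defining $\g$, over the finite extension $\K$ of $\F$. The $\K$-algebra $\g$ is absolutely simple \cite{Hog82}. So it is an irreducible $G(\K)$-module. For infinite $\K$ this follows from the density of $G(\K)$. For finite $\K$ it is Steinberg's restriction theorem \cite{Ste63}, the highest root being a restricted weight in odd characteristic.

We use the relative structure theory of \cite{BT65}. Let $S$ be a maximal $\K$-split torus, $P$ a minimal parabolic $\K$-subgroup containing $S$, and $\gamma$ the highest relative root. The coroot $\gamma^\vee$ defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$. Here $I=\g_2$ and $J=\g_{-2}$ are the root spaces of $\gamma$ and $-\gamma$, and the image $h$ of $d\gamma^\vee(1)$ acts on $\g_i$ as $i$. Let $\E$ be the $G(\K)$-orbit of $I$. It contains $J$, and it spans $\g$ by irreducibility.

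The grading gives $\ad_x^2\g\subseteq I$ for $x\in I$. The root group $U_\gamma(\K)$ is isomorphic to $I$, and the element corresponding to $x$ acts as $\exp(x)$. Indeed, over a splitting field it is a product of commuting root elements of $G$, and all terms of degree at least $3$ in its action vanish by the grading. So (R1) holds.

For $0\neq x\in I$ there are $y',y''\in J$ such that $\exp(y')\exp(x)\exp(y'')$ is induced by an element normalizing $S$ and acting on it as the reflection in $\gamma$. This element sends $h$ to $-h$. Comparing components of degree $0$ in
\[ \exp(x)\exp(y'')h=-\exp(-y')h \]
gives $h+2[x,y'']=-h$, so $[x,-y'']=h$. By symmetry, each nonzero $y\in J$ has a partner $x\in I$ with $[x,y]=h$. Partners are unique by the argument for \eqref{eq:cancel}. So $I$ and $J$ are opposite.

Since $P$ stabilizes $I$, the Bruhat decomposition shows that every pair in $\E$ is conjugate to a pair $(I,I')$ with $I'$ a root space of $S$. If $I'\neq J$, then $\ad_x^2I'=0$ for $x\in I$, by the grading. This proves (R2).

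Finally, any two chambers of a thick spherical building have a common opposite \cite{Tit74}. Apply this to minimal parabolic subgroups having two given members of $\E$ as highest root spaces. The highest root space of a common opposite is opposite to both. This proves (R3).
\end{proof}

Three examples show the limits of Theorem \ref{main}.

\begin{exam}
Let $\F$ be algebraically closed of characteristic $\neq2$. Every point of $\fsl_2(\F)$ lies on a Borel subalgebra. By the description preceding Lemma \ref{sltwo}, the subalgebra lattice depends only on $|\F|$. So in dimension $3$ it does not even determine the characteristic.
\end{exam}

\begin{exam}
Let $D$ be a central division algebra of degree $3$ over $\mathbb Q$, and let $\g$ be the simple Lie algebra of its elements of reduced trace $0$. Solvable subalgebras of $\g$ are abelian, since $D$ has no nonzero nilpotent elements. A nonzero proper semisimple subalgebra would be a form of $\fsl_2$. Its elements would have determinant $0$ on every $3$-dimensional module, and so reduced norm $0$, which is impossible.

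Hence the proper subalgebras are the subspaces of the lines $\g\cap L$, where $L$ runs over the maximal subfields of $D$. These lines partition the points into countably many countable sets. So the lattice does not depend on $D$, although these algebras fall into infinitely many isomorphism classes \cite[Chapter X]{Jac62}.
\end{exam}

\begin{exam}
On $\fsl_3(\mathbb C)$ define a bijection by $\theta(w)=w_s+2w_n$, where $w=w_s+w_n$ is the Jordan decomposition. Let $\fa$ be a subalgebra and $\hat\fa$ its algebraic hull. Then $[\hat\fa,\hat\fa]=[\fa,\fa]$, see \cite[\S7]{Bor91}. The map $\theta$ preserves $\hat\fa$. It induces a linear bijection on $\hat\fa/[\hat\fa,\hat\fa]$, which is the Lie algebra of a commutative algebraic group. So $\theta(\fa)$ is a subalgebra, and so is $\theta^{-1}(\fa)$.

The resulting lattice automorphism fixes all extremal points, but moves the point spanned by $\mathrm{diag}(1,1,-2)+e_{12}$. By the uniqueness in Theorem \ref{main}, no semilinear automorphism induces it. Lattice automorphisms of semisimple algebras in characteristic $0$ were studied by Barnes \cite{Bar73}.
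\end{exam}

\end{document}
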